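\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\slg}{\mathfrak{sl}}
\newcommand{\glg}{\mathfrak{gl}}
\newcommand{\gca}{\mathcal{G}}
\newcommand{\nca}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Two-step non-Einstein nilradicals]{Two-step non-Einstein nilradicals: types and number of parameters}
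\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the pairs $(p,q)$ for which some $2$-step nilpotent Lie algebra with $q$ generators and $p$-dimensional derived algebra is not the nilradical of an Einstein solvmanifold. They are those with $(p-1)(q-4)\geq 4$ and $p\leq\binom{q}{2}-2$, other than $(8,5)$ and $(13,6)$, and for each of them there is an indecomposable example. This completes results of Lauret--Will, Jablonski and Oscari, and answers a question of Oscari. We also compute the dimension of the set of all such algebras, up to $O(q^2)$ in every type, and exactly when $p$ and $\binom q2-p$ exceed a fixed multiple of $q$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Homogeneous Einstein manifolds of negative scalar curvature are now known to be solvmanifolds \cite{BL}, and by \cite{H,L1,L2} their study reduces to that of their nilradicals. A real nilpotent Lie algebra $\ngo$ occurs in this way if and only if it has a {\it nilsoliton} inner product, that is, one whose Ricci operator lies in $\RR I+\Der(\ngo)$. Such an $\ngo$ is called an {\it Einstein nilradical}, and any other nilpotent Lie algebra a {\it non-Einstein nilradical}.

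\begin{quote}
{\bf Problem 1}. How are the non-Einstein nilradicals distributed among nilpotent Lie algebras?
\end{quote}

This formulation is due to Jablonski \cite{J}. An Einstein nilradical has a positive gradation \cite{H}, but Lauret and Will \cite{LW} discovered that this is not sufficient, even in the $2$-step case. Their algebras attached to nonpositive graphs give counterexamples in every dimension $\geq 11$.

A $2$-step nilpotent Lie algebra has {\it type} $(p,q)$ if its derived algebra has dimension $p$ and codimension $q$. Throughout the paper,
$$
D=D_q=\tfrac12q(q-1),\qquad k=D-p .
$$
An algebra of type $(p,q)$ has $q$ generators and $k$ relations, so it is given by a point of the Grassmannian $\Gr(k,\Lambda^2\RR^q)$, which has dimension $pk$. A generic point gives an Einstein nilradical (see \cite{E2,N1,J}). Let $\nca_{p,q}$ be the set of points which do not. In the $2$-step case, Problem 1 leads to two questions.

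\begin{quote}
{\bf Problem 2}. For which types is $\nca_{p,q}$ nonempty? For which does it contain an indecomposable algebra?
\end{quote}

\begin{quote}
{\bf Problem 3}. What is the dimension of $\nca_{p,q}$?
\end{quote}

Will \cite{W} found curves of non-Einstein nilradicals of type $(3,6)$. Nikolayevsky \cite{N1,N2} settled the types with $p=2$, with $p=D-1$, and with $q\leq 5$ except for $(5,5)$. Jablonski \cite{J} gave indecomposable examples for $q\geq 8$ and $2\leq p\leq\frac54q-8$, in families whose number of parameters grows linearly with $q$. The widest range known is due to Oscari \cite{O}, who used the graph criterion of \cite{LW} to cover $q\geq 21$ and $q-1\leq p\leq D-2q+9$. He stated the range $D-2q+10\leq p\leq D-2$ as an open question.

We solve Problem 2 completely (Theorem \ref{types}):

\begin{quote}
$\nca_{p,q}$ is nonempty if and only if
$$
(p-1)(q-4)\geq 4,\qquad p\leq D-2,\qquad (p,q)\neq(8,5),(13,6),
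$$
and in that case it contains an indecomposable algebra.
\end{quote}

Concerning Problem 3, we prove that $\dim\nca_{p,q}=(1-\frac2q)pk+O(q^2)$ for all these types. We also find the exact value for all but $O(q)$ of the $D$ values of $p$ (Theorem \ref{dim}):

\begin{quote}
There is an absolute constant $C$ such that, if $p,k\geq Cq$, then the codimension of $\nca_{p,q}$ is
$$
\min\left\{\left\lceil\tfrac{2k}{q}\right\rceil\left(p-\left\lfloor\tfrac{2p}{q}\right\rfloor\right),\
\left\lceil\tfrac{2p}{q}\right\rceil\left(k-\left\lfloor\tfrac{2k}{q}\right\rfloor\right)\right\}-q+1 .
$$
\end{quote}

The constant given by the proof is large, and the exact dimension in the remaining types is left open.

Being an Einstein nilradical is not preserved by the duality which exchanges $p$ and $k$, but in Section \ref{pre} we isolate an obstruction which is. In Section \ref{sch} we show that it applies to the generic point of certain unions of Schubert varieties, and this takes care of most types. Section \ref{graphs} treats the others by means of edge-coloured graphs. Problems 2 and 3 are the subject of Sections \ref{sectypes} and \ref{secdim}. The inequality $(p-1)(q-4)<4$ appears there as the condition for a certain tree to be a Dynkin diagram.

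\section{Preliminaries on $2$-step Einstein nilradicals}\label{pre}

Diagonalizable will mean diagonalizable over $\RR$. Dimensions are those of semialgebraic sets; note that $\nca_{p,q}$ is semialgebraic by the Tarski--Seidenberg theorem.

A diagonalizable $\phi\in\Der(\ngo)$ is {\it pre-Einstein} if $\tr\phi\psi=\tr\psi$ for all $\psi\in\Der(\ngo)$. A basis with structure constants $c_{ij}^l$ is {\it nice} if, for given $i,j$, at most one $c_{ij}^l$ is nonzero, and the same holds for given $i,l$. In that case, let $U$ be the Gram matrix of the vectors $f_i+f_j-f_l$ with $i<j$ and $c_{ij}^l\neq0$, where the $f_i$ are orthonormal.

\begin{theorem}\label{nik}\cite[Theorems 1, 3, 6, 7]{N1}
\begin{itemize}
\item[(i)] If $\phi$ is a pre-Einstein derivation of an Einstein nilradical $\ngo$, then $\ad\phi$ has no negative eigenvalue on $\Der(\ngo)$.
\item[(ii)] A nonabelian nilpotent Lie algebra with a nice basis is an Einstein nilradical if and only if $Ut=(1,\dots,1)$ has a solution with positive entries.
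\item[(iii)] Whether $\ngo$ is an Einstein nilradical depends only on $\ngo\otimes\CC$.
\item[(iv)] A direct sum of ideals is an Einstein nilradical if and only if each summand is.
\end{itemize}
\end{theorem}

Let $V=\RR^q$, with basis $e_1,\dots,e_q$, and put $e_{ij}=e_i\wedge e_j$. A subspace $K\subset\Lambda^2V$ of dimension $k$ defines the algebra of type $(p,q)$
$$
\ngo_K=V\oplus W,\qquad W=\Lambda^2V/K,\qquad [x,y]=b(x\wedge y),\quad x,y\in V,
$$
where $b:\Lambda^2V\to W$ is the projection and $W$ is central. Isomorphism classes of algebras of type $(p,q)$ correspond to $\mathrm{GL}(V)$-orbits of such subspaces. The annihilator $K^\perp\subset\Lambda^2V^*\simeq\Lambda^2V$ defines the {\it dual} algebra, of type $(k,q)$.

Each $A\in\glg(V)$ acts on $\Lambda^2V$ by $A^\wedge(x\wedge y)=Ax\wedge y+x\wedge Ay$, and
\begin{equation}\label{traces}
\tr A^\wedge=(q-1)\tr A,\qquad \tr A^\wedge B^\wedge=(q-2)\tr AB+\tr A\tr B .
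\end{equation}
Let $\ggo_K=\{A:A^\wedge K\subset K\}$. Any $A\in\ggo_K$ extends to a derivation $\hat A$ of $\ngo_K$, and every derivation is the sum of some $\hat A$ and a linear map $V\to W$. An operator which is scalar on $V$ and on $W$ is a linear combination of the identity and $\hat I$.

Consider an inner product on $\ngo_K$. After applying an automorphism we may assume that $V\perp W$. We give $\Lambda^2V$ the induced inner product and denote by $P_K$ the orthogonal projection onto $K$. The usual formula for the Ricci operator (see \cite[Section 3]{LW}) says that $\Ric$ preserves $V$ and $W$, and that
\begin{equation}\label{ricci}
\Ric|_W=\tfrac12bb^*,\qquad \tr(\Ric|_VA)=-\tfrac12\tr(b^*bA^\wedge),\quad A\in\glg(V).
\end{equation}
In particular, $\tr\Ric\hat A=0$ for all $A\in\ggo_K$.

\begin{definition}
We say that $K$
\begin{itemize}
\item has {\it rank one} if every diagonalizable $A\in\ggo_K$ is scalar;
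\item is {\it unimodular} if $\tr(A^\wedge|_K)=\frac{2k}{q}\tr A$ for every diagonalizable $A\in\ggo_K$;
\item is {\it balanced} if $V$ has an inner product such that $\tr P_KA^\wedge=\frac{2k}{q}\tr A$ for every $A\in\glg(V)$.
\end{itemize}
\end{definition}

Rank one implies unimodular. Since $\ggo_{K^\perp}$ is the transpose of $\ggo_K$ and $\frac{2k}q+\frac{2p}q=q-1$, each of the three properties holds for $K$ if and only if it holds for $K^\perp$. Balanced subspaces and their duality go back to \cite{GK}, and the following lemma is a variant of arguments in \cite{E2,N2,W}.

\begin{lemma}\label{bal}
If $K$ is balanced, then $\ngo_K$ is an Einstein nilradical. The converse holds if $K$ is unimodular.
\end{lemma}

\begin{proof}
If $K$ is balanced, identify $W$ isometrically with the orthogonal complement of $K$. By \eqref{ricci}, $\Ric$ is scalar on $V$ and on $W$, so we have a nilsoliton.

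Conversely, let $K$ be unimodular and $\Ric=cI+\hat A$. The traceless part $A_0$ of $A$ is symmetric and lies in $\ggo_K$, so $\hat A_0$ is traceless both on $V$ and on $W$. As $\Ric-\hat A_0$ is scalar on each of them, $\tr\hat A_0^2=\tr\Ric\hat A_0=0$. Hence $\Ric$ is scalar on $V$ and on $W$. By the first equation in \eqref{ricci}, $b^*b$ is a positive multiple of $I-P_K$. By the second, $\tr P_KA^\wedge$ is then a fixed multiple of $\tr A$ for all $A\in\glg(V)$, and $A=I$ gives the constant.
\end{proof}

The algebra $\ngo_K$ is decomposable if and only if there is a nontrivial splitting $V=V_1\oplus V_2$ such that
\begin{equation}\label{dec}
K^\perp=L_1\oplus L_2,\qquad L_i\subset\Lambda^2V_i^* .
\end{equation}
In that case $V_1\wedge V_2\subset K$, so $k\geq q-1$, and the projections onto the $V_i$ lie in $\ggo_K$, so $K$ does not have rank one. If $K$ is also unimodular, these projections show that
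\begin{equation}\label{ratio}
p_i/q_i=p/q,\qquad\mbox{where}\quad p_i=\dim L_i,\quad q_i=\dim V_i .
\end{equation}

Finally, we call a pair $(k,q)$ {\it regular} if
$$
q\geq7,\ 3\leq k\leq D_q-3;\qquad\mbox{or}\quad q=6,\ 4\leq k\leq 11;\qquad\mbox{or}\quad q=5,\ 4\leq k\leq 6 .
$$

\begin{theorem}\label{ela}\cite{El,E1}
If $(k,q)$ is regular, then $\ggo_K=\RR I$ for all $K$ in a nonempty Zariski open subset of $\Gr(k,\Lambda^2\RR^q)$.
\end{theorem}

Equivalently, generic orbits have codimension $pk-q^2+1$, which is the form tabulated in \cite[Section 1]{J}.

\section{Schubert varieties of non-Einstein nilradicals}\label{sch}

For $1\leq j\leq q-2$ and $r=q-1-j$, let
$$
X_j=\{K\in\Gr(k,\Lambda^2V):\dim K\cap(v\wedge V)\geq j\ \mbox{ for some }v\neq 0\}.
$$
Thus $K\in X_j$ when $\ngo_K$ has a generator $v$ with $\ad v$ of rank at most $r$. Assume that $j\leq k$ and $r\leq p$. For a fixed line $\RR v$, the condition defines a Schubert variety of codimension $j(p-r)$, so
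\begin{equation}\label{codimX}
\codim X_j\geq j(p-r)-q+1 .
\end{equation}

\begin{lemma}\label{obs}
If $j\geq 2k/q$ and $K\in X_j$ has rank one, then $\ngo_K$ and $\ngo_{K^\perp}$ are indecomposable non-Einstein nilradicals.
\end{lemma}

\begin{proof}
By Section \ref{pre}, it is enough to show that $K$ is not balanced. Suppose it is, and let $A$ be the orthogonal projection onto $\RR v$. Then $A^\wedge$ is the orthogonal projection onto $v\wedge V$, and
$$
\tfrac{2k}{q}=\tr P_KA^\wedge\geq\dim K\cap(v\wedge V)\geq\tfrac{2k}{q}.
$$
Equality forces $A^\wedge$ to vanish on the orthogonal complement of $K\cap(v\wedge V)$ in $K$. Hence $A\in\ggo_K$, which contradicts rank one.
\end{proof}

\begin{proposition}\label{gen}
Assume that $(k-j)r\geq q$.
\begin{itemize}
\item[(i)] If $(k-j,q-1)$ is regular and $(j-1)(p-2r)\geq q-1$, then the elements of rank one of $X_j$ form a set of codimension $j(p-r)-q+1$ in $\Gr(k,\Lambda^2V)$.
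\item[(ii)] If $j=1$, $(k-1,q-2)$ is regular and $k-1\leq D_{q-4}$, then they form a nonempty set of codimension at most $p$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (i), take a line $S=\RR v$ and any $j$-dimensional $K_0\subset v\wedge V$. In case (ii), take a plane $S\subset V$ and $K_0=\Lambda^2S$. Put $\bar V=V/S$, so that $\Lambda^2\bar V=\Lambda^2V/(S\wedge V)$. A generic $\bar K\subset\Lambda^2\bar V$ of dimension $k-j$ satisfies $\ggo_{\bar K}=\RR I$ by Theorem \ref{ela}, and it has the following further property.
\begin{itemize}
\item In case (i), $\dim\bar K\cap(x\wedge\bar V)\leq j-2$ for all $x\neq0$. Indeed, for a fixed $x$ this fails in codimension $(j-1)(p-2r)$, and the lines $\RR x$ depend on $q-2$ parameters.
\item In case (ii), $\bar K$ contains no nonzero decomposable bivector, since these form a cone of codimension $D_{q-4}$ in $\Lambda^2\bar V$.
\end{itemize}
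Fix such a $\bar K$. The subspaces $K$ with $K\cap(S\wedge V)=K_0$ and with image $\bar K$ form an affine space $\mathcal{A}\subset X_j$, modelled on $\operatorname{Hom}(\bar K,(S\wedge V)/K_0)$.

Any $K\in\mathcal A$ determines $S$. In case (i), if $x\notin S$ then $(x\wedge V)\cap(v\wedge V)$ is a line, so $\dim K\cap(x\wedge V)\leq j-1$. In case (ii), all decomposable elements of $K$ lie in $K_0$.

Suppose that $K\in\mathcal A$ does not have rank one, and let $A\in\ggo_K$ be diagonalizable and nonscalar. Then $A$ preserves $S$ and induces an element of $\ggo_{\bar K}$. After subtracting a scalar we have $0\neq AV\subset S$. Thus $A^\wedge K\subset K_0$, and since $A^\wedge$ is diagonalizable, $K\subset K_0+\ker A^\wedge$. Now $\ker A^\wedge\subset\Lambda^2\ker A+\Lambda^2S$ and $\Lambda^2S\subset K_0$. Choosing a hyperplane $V'\supset\ker A$, we get
\begin{equation}\label{split}
K\subset K_0+\Lambda^2V',\qquad V'+S=V .
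\end{equation}
The space $K_0+\Lambda^2V'$ maps onto $\Lambda^2\bar V$ and has codimension at least $r$ in $\Lambda^2V$. So for a given $V'$, condition \eqref{split} defines an affine subspace of $\mathcal A$ of codimension at least $(k-j)r\geq q$. Hyperplanes depend on $q-1$ parameters, and therefore a generic element of $\mathcal A$ has rank one.

It remains to count parameters. In case (i), the choices of $S$, $K_0$, $\bar K$ and $K\in\mathcal A$ give $(q-1)+jr+(k-j)p=pk-j(p-r)+q-1$ of them, which is the most allowed by \eqref{codimX}. In case (ii), a single $S$ already gives $(k-1)p$.
\end{proof}

\begin{corollary}\label{most}
Let $q\geq6$ and $4\leq m\leq D/2$, with $(m,q)\neq(4,6),(6,6),(4,7)$. Then there are indecomposable non-Einstein nilradicals of types $(m,q)$ and $(D-m,q)$. If $q\geq 8$, they form sets of codimension at most $\max\{D,qm\}$.
\end{corollary}

\begin{proof}
We combine Lemma \ref{obs} and Proposition \ref{gen}. Note that $j\geq 2k/q$ is equivalent to $r\leq 2p/q$.

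If $m<q/2$, then $q\geq9$. We take $k=m$ and $j=1$. Since $3\leq m-1\leq D_{q-4}\leq D_{q-2}-3$, part (ii) applies.

If $m\geq q/2$ and $q\geq8$, we take $p=m$, $r=1$ and $j=q-2$. Then $k\geq D/2\geq 2q-2$, so $k-j\geq q$. Moreover, $D_{q-1}-(k-j)=p-1\geq3$ and $(q-3)(p-2)\geq q-1$. Thus part (i) applies.

In the remaining cases part (i) applies with $p=m$ and the following data:
$$
\begin{array}{c|c|c|c|c|c}
q&p&r&j&k-j&(j-1)(p-2r)\\ \hline
6&5&1&4&6&9\\
6&7&2&3&5&6\\
7&5,\dots,9&1&5&16-p&4(p-2)\\
7&10&2&4&7&18
\end{array}
$$
\end{proof}

\section{Lie algebras attached to coloured graphs}\label{graphs}

Let $\gca$ be a graph on the vertices $1,\dots,q$ whose edges are coloured with $k$ colours, all of them used, so that adjacent edges have different colours. Let $\kappa_\alpha$ be the sum of the $e_{ij}$, $i<j$, over the edges of colour $\alpha$, and let $K=K_\gca$ be the span of $\kappa_1,\dots,\kappa_k$. The algebra $\ngo_{K^\perp}$ has a nice basis $\{e_i,Z_\alpha\}$, with $[e_i,e_j]=Z_\alpha$ for each edge $ij$ of colour $\alpha$. When each colour is used once, it is the graph algebra of \cite{LW}.

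A {\it weighting} assigns a real number $t_{ij}$ to each edge. We denote by $m_i$ the sum of the weights at the vertex $i$, and by $T_\alpha$ the sum of the weights of colour $\alpha$.

Let $A=[a_{ij}]\in\ggo_K$, and let $M$ be the matrix of $A^\wedge|_K$ in the basis $\{\kappa_\alpha\}$. If $ij$ has colour $\alpha$, the coefficient of $e_{ij}$ in $A^\wedge\kappa_\alpha$ shows that $M_{\alpha\alpha}=a_{ii}+a_{jj}$. Hence, for any weighting,
\begin{equation}\label{diag}
\sum_\alpha T_\alpha M_{\alpha\alpha}=\sum_im_ia_{ii}.
\end{equation}

\begin{lemma}\label{unif}
Suppose that $\gca$ has a weighting with all $m_i=2k$ and all $T_\alpha=q$, but no positive weighting with these sums. Then $K$ is unimodular, and neither $\ngo_K$ nor $\ngo_{K^\perp}$ is an Einstein nilradical.
\end{lemma}

\begin{proof}
Unimodularity follows from \eqref{diag}. The matrix $U$ of the nice basis satisfies $(Ut)_{ij}=m_i+m_j+T_\alpha$ and $\la Ut,t\ra=\sum m_i^2+\sum T_\alpha^2$ for every weighting $t$. Let $t$ be the given one, so that $Ut$ is a positive constant vector. If $\ngo_{K^\perp}$ were an Einstein nilradical, Theorem \ref{nik}, (ii) would give a positive $t'$ with $U(t'-t)=0$, and $t'$ would have the same sums as $t$. So it is not. By Lemma \ref{bal} and duality, $K$ is not balanced and $\ngo_K$ is not an Einstein nilradical.
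\end{proof}

\begin{proposition}\label{small}
There are indecomposable non-Einstein nilradicals of types $(m,q)$ and $(D-m,q)$ if $m=3$ and $q\geq6$, and if $(m,q)=(4,6),(4,7),(5,5),(6,6)$.
\end{proposition}

\begin{proof}
Consider the following graphs with $k=m$ colours. The weights are listed in the same order as the edges, and they satisfy $m_i=2k$ and $T_\alpha=q$.
{\small
$$
\begin{array}{l|l|l}
(k,q)&\kappa_1;\dots;\kappa_k&\mbox{weights}\\ \hline
(3,q),\ q\mbox{ even}&e_{12}+e_{34};\ e_{23}+e_{14};&\frac q2,\frac q2;\ \frac q2,\frac q2;\\
&e_{13}+e_{24}+e_{56}+e_{78}+\cdots+e_{q-1,q}&6-q,6-q,6,\dots,6\\ \hline
(3,q),\ q\mbox{ odd}&e_{12}+e_{34};\ e_{23}+e_{45};&q-3,3;\ 3,q-3;\\
&e_{15}+e_{24}+e_{67}+e_{89}+\cdots+e_{q-1,q}&9-q,6-q,6,\dots,6\\ \hline
(4,6)&e_{12}+e_{34};\ e_{23};\ e_{14};\ e_{13}+e_{24}+e_{56}&3,3;\ 6;\ 6;\ -1,-1,8\\ \hline
(4,7)&e_{12}+e_{34};\ e_{23}+e_{45};&3,4;\ 4,3;\\
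&e_{15}+e_{24};\ e_{14}+e_{25}+e_{67}&\frac{11}2,\frac32;\ -\frac12,-\frac12,8\\ \hline
(5,5)&e_{12};\ e_{23};\ e_{34};\ e_{15};\ e_{45}+e_{13}&5;\ 5;\ 5;\ 5;\ 5,0\\ \hline
(6,6)&e_{12};\ e_{23};\ e_{34};\ e_{56};\ e_{16};\ e_{45}+e_{13}&6;\ 6;\ 6;\ 6;\ 6;\ 6,0
\end{array}
$$}
No weighting with these sums is positive. In the first two cases, $m_2+m_4=T_1+T_2+2t_{24}$ forces $t_{24}=6-q\leq0$. In the next two, the isolated edge must have weight $8>T_4$. In the last two, $t_{12}=t_{1q}=q$ and $m_1=2q$ force $t_{13}=0$. So Lemma \ref{unif} applies.

Suppose that one of the resulting algebras, of type $(p,q)$, is decomposable. By \eqref{ratio}, it has no abelian factor. If $q\leq6$, both factors then have at most four generators. They are Einstein nilradicals by Proposition \ref{dynkin} below, contrary to Theorem \ref{nik}, (iv). If $q=7$, then \eqref{ratio} is impossible because $7$ does not divide $p$.

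If $q\geq8$, then $p=3$, since a decomposable algebra has at least $q-1$ relations. Thus \eqref{dec} is a splitting of $K_\gca$, and we may assume that $p_1=1$ and $q_1=q/3$. The line $L_1$ is spanned by a form $\omega$ of rank $q/3$, so $6$ divides $q$ and $4\leq q/3<q-4$. Any combination involving $\kappa_3$ has rank at least $q-4$. Hence $\omega$ is a combination of $\kappa_1$ and $\kappa_2$ of rank $4$, and $V_1^*$ is spanned by $e_1,\dots,e_4$. But then $\kappa_1,\kappa_2\in L_1$, a contradiction.
\end{proof}

The types $(2,q)$ and $(D-2,q)$ do not behave in the same way, so the latter need a criterion which deals with $\ngo_K$ directly. It is a dual version of the linear systems in \cite{P,LW}.

\begin{lemma}\label{dual}
Suppose that $\gca$ has a weighting with $\sum t_{ij}>0$ such that, for some $c>0$,
\begin{equation}\label{dualeq}
(q-1)T_\alpha-m_i-m_j=2c\qquad\mbox{for every colour $\alpha$ and edge $ij$ of colour $\alpha$.}
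\end{equation}
Let $Y$ be the diagonal matrix with entries $y_i=\frac{m_i+c}{q-1}$, and let $\sigma=c+\tr Y>0$.
\begin{itemize}
\item[(i)] $\phi=\frac12\hat I+\frac1{2\sigma}\hat Y$ is a pre-Einstein derivation of $\ngo_K$.
\item[(ii)] If the weighting is positive and $\gca$ has no cycles, then $\ngo_K$ is an Einstein nilradical.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{dualeq}, $Y^\wedge\kappa_\alpha=T_\alpha\kappa_\alpha$, so $Y\in\ggo_K$. The operator $R=2\sigma(\phi-I)$ equals $Y-\sigma I$ on $V$ and $\hat Y$ on $W$. It follows from \eqref{traces} that
\begin{equation}\label{RV}
\tr(R|_VA)=\sum m_ia_{ii}-\tr Y^\wedge A^\wedge,\qquad A\in\glg(V).
\end{equation}

(i) If $A\in\ggo_K$, then \eqref{diag} gives $\tr(R\hat A|_W)=\tr Y^\wedge A^\wedge-\sum m_ia_{ii}$. Hence $\tr R\hat A=0$, and so $\tr R\psi=0$ for every derivation $\psi$.

(ii) Since there are no cycles, we can rescale the $e_i$ so that $\kappa_\alpha=\sum\sqrt{t_{ij}}\,e_{ij}$. Declare this basis orthonormal. Then $\|\kappa_\alpha\|^2=T_\alpha$, and therefore
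$$
\tr Y^\wedge P_KA^\wedge=\sum\la A^\wedge\kappa_\alpha,\kappa_\alpha\ra=\sum m_ia_{ii},\qquad A\in\glg(V).
$$
All the $y_i$ are positive, so we may identify $W$ with the orthogonal complement of $K$ endowed with the inner product $\la Y^\wedge\cdot,\cdot\ra$. Then $bb^*=\hat Y|_W$ and $b^*b=Y^\wedge(I-P_K)$. By \eqref{ricci} and \eqref{RV}, $\Ric=\frac12R=\sigma(\phi-I)$.
\end{proof}

\begin{proposition}\label{two}
For $q\geq7$ there is an indecomposable non-Einstein nilradical of type $(D-2,q)$. Every algebra of type $(8,5)$ or $(13,6)$ is an Einstein nilradical.
\end{proposition}

\begin{proof}
For $q\geq7$, take $\kappa_1=e_{12}+e_{45}+e_{67}$ and $\kappa_2=e_{23}$. The weights
$$
t_{12}=-2,\qquad t_{45}=t_{67}=3q-6,\qquad t_{23}=6q-8
$$
satisfy \eqref{dualeq} with $2c=6q^2-26q+26>0$. Let $A$ send $e_3$ to $e_2$ and the other basis vectors to zero. Then $A^\wedge K=0$ and $[\phi,\hat A]=\frac{y_2-y_3}{2\sigma}\hat A$, where $y_2-y_3=-\frac2{q-1}<0$. By Theorem \ref{nik}, (i), $\ngo_K$ is not an Einstein nilradical. It is indecomposable because $k=2<q-1$.

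Now let $k=2$ and $q=5$ or $6$. By Theorem \ref{nik}, (iii), it is enough to consider one real representative of each complex orbit. By the Kronecker normal form (see \cite[Section 3.1]{N2}), a complex skew-symmetric pencil is a sum of zero blocks, singular blocks of sizes $3,5,\dots$, and Jordan blocks of sizes $2,4,\dots$ with eigenvalues in $\CC P^1$. If there are three distinct eigenvalues, then $q=6$ and we may take
$$
K=\{x_1e_{12}+x_2e_{34}+x_3e_{56}:x_1+x_2+x_3=0\},
$$
which is balanced for the canonical inner product. Otherwise we move the eigenvalues into $\{0,\infty\}$, and each block becomes a path with alternating colours. There are ten possibilities, of which the first five occur for $q=5$. The table gives a positive solution of \eqref{dualeq} in each case; a prime marks a second eigenvalue.
{\small
$$
\begin{array}{l|l|lr|lr}
\mbox{blocks}&\kappa_1;\kappa_2&q=5&2c&q=6&2c\\ \hline
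3&e_{12};\ e_{23}&1;1&1&1;1&2\\
2,2'&e_{12};\ e_{34}&1;1&2&1;1&3\\
4&e_{12}+e_{34};\ e_{23}&3,3;8&10&2,2;5&11\\
5&e_{12}+e_{34};\ e_{23}+e_{45}&2,1;1,2&7&2,1;1,2&10\\
3,2&e_{12}+e_{45};\ e_{23}&2,9;14&26&1,4;6&17\\
3,3&e_{12}+e_{45};\ e_{23}+e_{56}&&&1,1;1,1&7\\
2,2,2'&e_{12}+e_{34};\ e_{56}&&&3,3;8&24\\
4,2'&e_{12}+e_{34};\ e_{23}+e_{56}&&&9,9;5,14&67\\
4,2&e_{12}+e_{34}+e_{56};\ e_{23}&&&1,1,6;10&28\\
6&e_{12}+e_{34}+e_{56};\ e_{23}+e_{45}&&&8,3,8;10,10&69
\end{array}
$$}
Lemma \ref{dual}, (ii) concludes the proof.
\end{proof}

\section{The types of non-Einstein nilradicals}\label{sectypes}

The next result can be extracted from the classifications in \cite{N1,N2}. We give a uniform proof, which explains the inequality. It adapts the well-known link between $\slg_2$-triples and critical points of the moment map (see for instance \cite{SV}).

\begin{proposition}\label{dynkin}
If $(p-1)(q-4)<4$, then every algebra of type $(p,q)$ is an Einstein nilradical.
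\end{proposition}

\begin{proof}
For $q=2$ we have $K=0$, which is balanced, so let $q\geq3$. Attach a chain of $p$ nodes to the second node of the diagram $A_{q-1}$. The hypothesis reads $\frac1{q-2}+\frac1{p+1}>\frac12$, which means that the resulting tree is a Dynkin diagram of type $A$, $D$ or $E$. Let $\ggo=\bigoplus\ggo_i$ be the corresponding split real simple Lie algebra, graded by the first node of the attached chain, and let $d$ be the grading element. Then
$$
\ggo_0=\slg(V)\oplus\slg(W)\oplus\RR d,\qquad\ggo_1=\Lambda^2V^*\otimes W,\qquad\dim W=p .
$$
All roots have the same length, so the Killing form $B$ of $\ggo$ restricts on $\slg(V)\oplus\slg(W)$ to a multiple of the trace form of $V\oplus W$.

A bracket of type $(p,q)$ is a nonzero element $\mu\in\ggo_1$. By the graded Jacobson--Morozov theorem, there are $\mu'\in\ggo_{-1}$ and $h=[\mu,\mu']$ such that $(\mu,h,\mu')$ is an $\slg_2$-triple. The element $2d-h$ commutes with the triple and is $\ad$-diagonalizable with integer eigenvalues. Together they span a reductive algebraic subalgebra, which by \cite{M} is stable under a Cartan involution $\theta$ of $\ggo$. Necessarily $\theta(2d-h)=h-2d$, and after conjugating by $\mathrm{SL}_2(\RR)$ we have $\theta\mu=-\mu'$ and $\theta h=-h$. Hence $\theta d=-d$.

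Thus $\theta$ preserves $\ggo_0$, and it acts on $\slg(V)\oplus\slg(W)$ as minus the transpose for some inner products on $V$ and $W$. By Schur's lemma, the inner product they induce on $\ggo_1$ is a multiple of $-B(\cdot,\theta\cdot)$. For $A\in\slg(V)\oplus\slg(W)$, the following quantities therefore agree up to constant factors, the first two by \eqref{ricci}:
$$
\tr\Ric A,\qquad\la A\cdot\mu,\mu\ra,\qquad B([A,\mu],\mu')=B(A,h),\qquad\tr Ah_0 .
$$
Here $h_0$ is the component of $h$ in $\slg(V)\oplus\slg(W)$. So $\Ric$ is a multiple of $h_0$ plus an operator which is scalar on $V$ and on $W$. Since $[h,\mu]=2\mu$ and $[d,\mu]=\mu$, we get $\Ric\cdot\mu\in\RR\mu$, that is, $\Ric\in\RR I+\Der(\mu)$.
\end{proof}

We can now answer Problem 2.

\begin{theorem}\label{types}
For $1\leq p\leq D$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] There is a non-Einstein nilradical of type $(p,q)$.
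\item[(ii)] There is an indecomposable non-Einstein nilradical of type $(p,q)$.
\item[(iii)] $(p-1)(q-4)\geq4$, $p\leq D-2$ and $(p,q)\neq(8,5),(13,6)$.
\end{itemize}
\end{theorem}

\begin{proof}
Every algebra with $p\geq D-1$ is an Einstein nilradical (see \cite[Proposition 2.9]{GK} and \cite[Proposition 3]{N2}). Together with Propositions \ref{two} and \ref{dynkin}, this shows that (i) implies (iii). Clearly (ii) implies (i).

Assume (iii), so that $q\geq 5$. If $q=5$, then $p=5,6$ or $7$. The type $(5,5)$ is in Proposition \ref{small}. Non-Einstein nilradicals of types $(6,5)$ and $(7,5)$ are given in \cite[Proposition 2]{N1}, and they are indecomposable by Proposition \ref{dynkin} and Theorem \ref{nik}, (iv).

Let $q\geq6$. If $p=2$, then $q\geq8$, and (ii) holds by \cite[Corollary 4.3]{J} (see also \cite[Theorem 1]{N2}). If $p=D-2$, then $q\geq7$ and Proposition \ref{two} applies. Otherwise $m=\min\{p,k\}\geq3$, and Corollary \ref{most} and Proposition \ref{small} cover all cases.
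\end{proof}

\section{The dimension of $\nca_{p,q}$}\label{secdim}

Let $X=X_j$ for $j=\lceil2k/q\rceil$. Dually, let $X'$ be the set of those $K$ such that $\dim K^\perp\cap(\xi\wedge V^*)\geq2p/q$ for some nonzero $\xi\in V^*$. We show that these two sets contain all the non-Einstein nilradicals, apart from a set of smaller dimension.

Given a basis $e_1,\dots,e_q$ of $V$ and real numbers $\lambda_1\geq\dots\geq\lambda_q$, let $E(t)$ be the span of the $e_{ij}$ with $\lambda_i+\lambda_j>t$. For $K\in\Gr(k,\Lambda^2V)$ we define the step functions
$$
F=\frac{\dim E(t)}{D},\qquad s=\frac{\dim K\cap E(t)}{k},\qquad c=\frac{\codim(K+E(t))}{p},\qquad H=q(s+c-1).
$$
The function $H$ vanishes outside $[2\lambda_q,2\lambda_1]$. Since $pc=p-DF+ks$, we have
\begin{equation}\label{sc}
s=F+\frac pD\cdot\frac Hq,\qquad c=1-F+\frac kD\cdot\frac Hq .
\end{equation}
Replacing $K$, $\lambda$, $t$ by $K^\perp$, $-\lambda$, $-t$, and using the dual basis in reverse order, exchanges $s$ with $c$ and $F$ with $1-F$, except at finitely many values of $t$. We refer to this as {\it symmetry}.

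\begin{lemma}\label{HM}
If $K$ is not balanced, then $\int H\,dt\geq0$ for some basis and some $\lambda$ with $\lambda_1>\lambda_q$.
\end{lemma}

\begin{proof}
Let $\omega\in\Lambda^k\Lambda^2V$ represent $K$. If $\mathrm{SL}(V)\omega$ were closed, it would contain a vector of minimal norm. Differentiating the norm there gives $\tr P_KA^\wedge=0$ for all traceless $A$ and a suitable inner product, so $K$ would be balanced. By the real Hilbert--Mumford criterion \cite[Lemma 3.3]{RS}, there is therefore a nonzero traceless diagonalizable $\lambda$ such that $e^{-\tau\lambda}\omega$ converges as $\tau\to\infty$. This says that the lowest $\lambda$-weight occurring in $\omega$ is nonnegative. That weight is the sum, with multiplicities, of the points where $\dim K\cap E(t)$ jumps. The same sum for $\dim E(t)$ is zero. Hence the weight equals $k\int(s-F)\,dt$, which is a positive multiple of $\int H\,dt$.
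\end{proof}

\begin{lemma}\label{Z}
There is a set $Z\subset\Gr(k,\Lambda^2V)$ of codimension greater than $3pk/q-D$ such that, for every $K\notin Z$, every basis and every $\lambda$,
\begin{equation}\label{few}
s(t)c(t)+s(t')c(t')-s(t)c(t')\leq 3/q\qquad\mbox{for all }t\geq t'.
\end{equation}
\end{lemma}

\begin{proof}
Prescribing the dimensions of the intersections of $K$ with $E(t)\subset E(t')$ puts $K$ in a Schubert variety. Its partition has $ks(t)$ rows of length $pc(t)$ and $k(s(t')-s(t))$ rows of length $pc(t')$, so its codimension is $pk$ times the left hand side of \eqref{few}. For a given basis there are finitely many such varieties. They depend only on the complete flag defined by the basis, and these flags depend on $D$ parameters.
\end{proof}

\begin{proposition}\label{stable}
There is an absolute constant $C$ such that, if $p,k\geq Cq$, then every $K\notin X\cup X'\cup Z$ is balanced.
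\end{proposition}

\begin{proof}
Put $\eta=10^{-3}$ and $L=30(3+6/\eta)$, and take $C=3L^2/\eta$. Since $D\geq2Cq$, we have $q>4C$. Suppose that $K\notin X\cup X'\cup Z$ is not balanced, and take $\lambda$ as in Lemma \ref{HM}.

{\it Step 1: normalization.} Suppose that $\lambda_1+\lambda_q>\lambda_2+\lambda_3$. For $t$ between these two numbers $E(t)=e_1\wedge V$, and $s<2/q=F$ because $K\notin X$, so $H<0$. Lowering $\lambda_1$ to $\lambda_2+\lambda_3-\lambda_q$ removes this interval from the graph of $H$ and makes $\int H\,dt$ positive. A symmetric argument applies if $\lambda_1+\lambda_q<\lambda_{q-2}+\lambda_{q-1}$. So we may assume that
\begin{equation}\label{norm}
\lambda_{q-2}+\lambda_{q-1}\leq\lambda_1+\lambda_q\leq\lambda_2+\lambda_3 .
\end{equation}
After a translation and a scaling, we may also assume that $\lambda_1-\lambda_q=1$, that at least $q/2$ of the $\lambda_i$ are $\geq0$, and that at least $q/2$ are $\leq0$. Write $H=H_+-H_-$ with $H_\pm=\max\{\pm H,0\}$, so that $\int H_-\leq\int H_+$.

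{\it Step 2: few $\lambda_i$ are large.} By \eqref{few} with $t=t'$, we have $H\leq qsc\leq3$, and so $\int H_+\leq6$. By \eqref{sc}, $qsc\geq qF(1-F)+\rho H$, where $\rho=\frac kDF+\frac pD(1-F)\in(0,1]$. Hence
\begin{equation}\label{point}
H\leq3-qF(1-F)\qquad\mbox{whenever}\quad qF(1-F)\geq3 .
\end{equation}
Let $\nu$ be the number of $\lambda_i>\eta$. For $0\leq t\leq\eta$ we have $\dim E(t)\geq\frac\nu2(\frac q2-1)$ and $\codim E(t)\geq\frac q4(\frac q2-1)$. Thus $qF\geq\nu/3$ and $1-F\geq1/5$ there. Now \eqref{point} and $\int H_-\leq6$ give $\eta(\nu/15-3)\leq6$, that is, $\nu\leq L/2$. By symmetry, the set $J=\{i:|\lambda_i|>\eta\}$ has at most $L$ elements.

{\it Step 3: estimates for $H$.} Let $E_J$ be the span of the $e_{ij}$ with $i,j\in J$. We consider three ranges of $t\geq0$.
\begin{itemize}
\item[(a)] $t\geq\lambda_1+\eta$. Then $E(t)\subset E_J$, so $H\leq qs\leq qL^2/k\leq\eta$.
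\item[(b)] $\lambda_2+\eta\leq t<\lambda_1-\eta$. Then $E(t)\subset e_1\wedge V+E_J$, and $e_{1i}\in E(t)$ for all $i\notin J$. Hence $\frac2q-\frac LD\leq F\leq\frac3q$, and $s\leq\frac2q+\frac{L^2}k$ because $K\notin X$. It follows that
$$
H=\frac{qD}{p}(s-F)\leq qL^2\Big(\frac1p+\frac1k\Big)+\frac{qL}p\leq\eta .
$$
\item[(c)] $2\eta\leq t<\lambda_2-\eta$. Then $e_{1i},e_{2i}\in E(t)$ for all $i\notin J$, and each $e_{ij}\in E(t)$ has an index in $J$. So $2(q-L)\leq\dim E(t)\leq Lq$, which gives $qF(1-F)\geq\frac72$. By \eqref{point}, $H\leq-\frac12$.
\end{itemize}
These ranges cover all $t\geq0$ except for a set of measure at most $6\eta$, on which $H\leq3$. The symmetric statements hold for $t<0$. As $H$ is supported in an interval of length $2$,
$$
\int H_-\leq\int H_+\leq36\eta+2\eta=38\eta .
$$

{\it Step 4: conclusion.} By (c), $\frac12(\lambda_2-3\eta)\leq38\eta$, so $\lambda_2\leq79\eta$. By symmetry, $\lambda_{q-1}\geq-79\eta$. Then \eqref{norm} gives $|\lambda_1+\lambda_q|\leq158\eta$, so both $\lambda_1$ and $-\lambda_q$ are at least $\frac12-79\eta$. The interval in (b) thus has length at least $\frac12-160\eta>\frac14$, and it contains a point $t$ with $H(t)\geq-152\eta$. By \eqref{sc} and the bounds in (b),
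$$
1.84\leq qs(t)\leq4,\qquad c(t)\geq0.99 .
$$
By symmetry, there is $t'<0$ with $1.84\leq qc(t')\leq4$ and $s(t')\geq0.99$. The left hand side of \eqref{few} is then at least $3.6/q-16/q^2>3/q$, a contradiction.
\end{proof}

\begin{theorem}\label{dim}
Let $C$ be as above and put
$$
\delta(p,k)=\left\lceil\tfrac{2k}q\right\rceil\left(p-\left\lfloor\tfrac{2p}q\right\rfloor\right)-q+1 .
$$
\begin{itemize}
\item[(i)] If $p,k\geq Cq$, then $\dim\nca_{p,q}=pk-\min\{\delta(p,k),\delta(k,p)\}$.
\item[(ii)] For all the types in Theorem \ref{types}, (iii), $\dim\nca_{p,q}=(1-\frac2q)pk+O(q^2)$, with an absolute implied constant.
\end{itemize}
Both statements remain true for the set of indecomposable members of $\nca_{p,q}$.
\end{theorem}

\begin{proof}
(i) Let $j=\lceil2k/q\rceil$, so that $r=\lfloor2p/q\rfloor$. Then $j\geq2$, $r\geq1$, and each of $k-j$, $p-2r$ and $D_{q-1}-(k-j)=p-r$ is at least $q$. By Proposition \ref{gen}, (i) and Lemma \ref{obs}, $X$ contains a set of indecomposable non-Einstein nilradicals of codimension $\delta(p,k)$ in the Grassmannian. Dually, $X'$ contains one of codimension $\delta(k,p)$.

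On the other hand, $\nca_{p,q}\subset X\cup X'\cup Z$ by Proposition \ref{stable} and Lemma \ref{bal}. By \eqref{codimX}, $X$ and $X'$ have codimensions at least $\delta(p,k)$ and $\delta(k,p)$. Both of these numbers are at most $2pk/q+D$. Since $pk/q\geq CD/2>2D$, the codimension of $Z$ is larger.

(ii) If $p,k\geq Cq$, this follows from (i), as $\delta(p,k)=2pk/q+O(q^2)$. Otherwise $m=\min\{p,k\}<Cq$ and $2pk/q=O(q^2)$, so we only need to see that the codimension is $O(q^2)$. If $m\leq3$ or $q\leq7$, then $pk=O(q^2)$ and Theorem \ref{types} suffices. The other cases follow from Corollary \ref{most}.
\end{proof}

\begin{corollary}
In dimension $n$, there is a family of pairwise non-isomorphic indecomposable $2$-step non-Einstein nilradicals depending on $\frac2{27}n^3+O(n^2)$ parameters.
\end{corollary}

\begin{proof}
Take $p=\lceil n/3\rceil$ and $q=n-p$, so that $pk=\frac2{27}n^3+O(n^2)$. Apply Theorem \ref{dim}, (ii), and choose a semialgebraic set of representatives for the $\mathrm{GL}(V)$-orbits, which have dimension less than $q^2$.
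\end{proof}

The leading term cannot be improved: by \cite{Ne}, any family of pairwise non-isomorphic $n$-dimensional Lie algebras depends on at most $\frac2{27}n^3+O(n^{8/3})$ parameters.

\end{document}
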